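\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,centering,vscale=0.8,hscale=0.78]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\erre{\mathbb{R}}
\def\eps{\varepsilon}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\wto{\rightharpoonup}
\def\embed{\hookrightarrow}
\def\norm #1{\left\|#1\right\|}
\def\ip #1#2{\left<#1,#2\right>}

\begin{document}
\title[Evolution equations in modular spaces: a short proof]
{A short proof of variational well-posedness for\\ nonlinear evolution equations in modular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the well-posedness theorem of Menovschikov, Molchanova, and Scarpa for subdifferential evolution equations in possibly non-reflexive modular spaces. Their chain rule is obtained from a two-point inequality for a real function, with no regularisation in time. The equation is then obtained by expanding the square in the evolution variational inequality and differentiating. No auxiliary reflexive space and no compactness argument for the approximations are needed. We also show that an identity between convex conjugates, which is part of the original setting, is necessary for the theorem, and we correct the constant in the continuous dependence estimate.
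\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
This paper is concerned with the Cauchy problem
\beq\label{eq0}
  \partial_t u+\partial\varphi(u)\ni f\,,\qquad u(0)=u_0\,,
\eeq
in a Hilbert space $H$. The potential $\varphi\colon H\to[0,+\infty]$ is convex, even, and lower semicontinuous, and the data satisfy only $u_0\in H$ and $f\in L^1(0,T;H)$.

For regular data, strong solutions are provided by the theory of K\=omura \cite{kom} and Brezis \cite{brezis}. For forcing terms that are merely integrable one has the weak solutions of B\'enilan \& Brezis \cite{ben-brezis}, which are defined as uniform limits of strong ones. The variational theory of Lions \cite{lions} gives instead an equation in a dual space, but it requires reflexivity and polynomial growth. Menovschikov, Molchanova \& Scarpa \cite{MMS} removed both requirements by working with the small and large modular spaces $E_\varphi\subset L_\varphi$ of $\varphi$, and with a pairing $[\cdot,\cdot]$ between $E_\varphi^*$ and $L_\varphi$. Their main theorem \cite[Thm.~3.7]{MMS} states that \eqref{eq0}, read in $E_\varphi^*$, has a unique $L_\varphi$-valued solution, which satisfies the energy equality.

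The proof in \cite{MMS} has two parts. A chain rule for $\norm{u}_H^2$ is established by convolution in time, a Jensen inequality for sub-Markovian operators, and Vitali's theorem. The Yosida approximations of the nonlinearity are then shown to be weakly compact in $L^1(0,T;V_0^*)$, for an auxiliary reflexive space $V_0$, by the Dunford--Pettis theorem. Their limit is brought back to $E_\varphi^*$ by computing a conjugate on $V_0^*$, and is identified by a limsup argument. Doubly nonlinear problems in spaces of Orlicz type have since been studied by Akagi \& Schimperna \cite{ak-sch} and Ruf \cite{ruf}, but we know of no other proof of the theorem of \cite{MMS}.

We replace these two parts by two observations. The first is that the identity $u(s)-u(t)=\int_t^s\partial_tu$ can be tested directly with $u(s)$. The resulting inequality shows that $\norm{u}_H^2$ is absolutely continuous, and its derivative is found by noting that $t\mapsto\norm{u(t)-u(s)}_H^2$ is minimal at $t=s$. The second is that the evolution variational inequality for \eqref{eq0}, once the square is expanded, takes the form
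\[
  (U(t)-U(s),x)\leq(t-s)\varphi(x)+m(t)-m(s)\qquad\forall\,x\in H\,,\quad s\leq t\,.
\]
Here $U(t)=u_0-u(t)+\int_0^tf$, and $m$ is an explicit real function. The choice $x=0$ shows that $m$ is monotone. It follows that $U$ has a weak* derivative $\xi$ in $E_\varphi^*$, and the derivative of the inequality is exactly the required relation between $\xi$ and $u$.

Besides elementary functional analysis, we use only the basic properties of the Moreau--Yosida regularisation, the solvability of Lipschitz differential equations, and Lebesgue's differentiation theorems. No result of \cite{MMS} and no existence theorem for nonlinear semigroups is assumed.

Several ingredients have a history. The convergence argument of Subsection~\ref{ssec:approx} is the classical one, see \cite[Ch.~III]{brezis}. Formulations of gradient flows by variational inequalities appear in Lichnewsky \& Temam \cite{lich-tem} and Ambrosio, Gigli \& Savar\'e \cite[Ch.~4]{AGS}. They are compared with semigroup solutions by Kim \& Yan \cite{kim-yan}, and with weak solutions of problems of linear growth by Elenius \cite{elenius}. Reading the equation as an equality in Young's inequality is the idea of Brezis \& Ekeland \cite{brez-ek}, and weak* differentiation goes back to Gelfand \cite{gelfand}. Sobolev regularity from a two-point inequality is due to Haj\l asz \cite{haj}; our use of it is modelled on the proof in \cite[\S~1.2]{AGS} that the global slope is an upper gradient. Our contribution is to show that these elementary devices suffice for the modular theory.

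Two points in the statements of \cite{MMS} need care. First, the setting of \cite[\S~3.1]{MMS} includes the identity $(\bar\varphi^*)_{|H}=\varphi^*$, where $\bar\varphi$ is the restriction of $\varphi$ to $E_\varphi$, and uses it to construct the pairing. It is presented there as a consequence of the other assumptions, which is true under the alternative {\bf H2i} below but not under {\bf H2ii}. We therefore list it explicitly. This loses nothing: whenever the identity fails, so does uniqueness (Proposition~\ref{prop:nec}). Hence we prove \cite[Thm.~3.7]{MMS} for every admissible $\varphi$ for which it is true. Secondly, the constant $2$ in \cite[Thm.~3.8]{MMS} must be replaced by $3$.

Section~\ref{sec:modular} recalls what we need about modular spaces, and Section~\ref{sec:setting} gives the setting and the statements. The chain rule is proved in Section~\ref{sec:chain} and well-posedness in Section~\ref{sec:proof}. Section~\ref{sec:examples}, which is not needed for these proofs, justifies the two corrections.

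\section{Preliminaries on modular spaces}
\label{sec:modular}
Let $H$ be a real Hilbert space with scalar product $(\cdot,\cdot)$. Let $\varphi\colon H\to[0,+\infty]$ be convex, even, and lower semicontinuous, with $\varphi(0)=0$, and suppose that $B:=\{\varphi\leq1\}$ is bounded in $H$. The modular spaces of $\varphi$ (see Musielak \cite{mus}) are the linear spaces
\[
  L_\varphi:=\{x\in H:\varphi(\alpha x)<+\infty\text{ for some }\alpha>0\}\,,\qquad
  E_\varphi:=\{x\in H:\varphi(\alpha x)<+\infty\text{ for all }\alpha>0\}\,.
\]
Both carry the Luxemburg norm $\norm{x}_\varphi:=\inf\{\lambda>0:x/\lambda\in B\}$. Since $B$ is convex, symmetric, closed, and bounded in $H$, it is the closed unit ball of $L_\varphi$, and $L_\varphi\embed H$ continuously. We denote by $\norm{\cdot}_*$ the norm of $E_\varphi^*$ and by $\ip{\cdot}{\cdot}$ its duality with $E_\varphi$, and we set
\[
  \varphi^*(y):=\sup_{x\in H}\{(y,x)-\varphi(x)\}\,,\quad y\in H\,,\qquad
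  \bar\varphi^*(y):=\sup_{x\in E_\varphi}\{\ip{y}{x}-\varphi(x)\}\,,\quad y\in E_\varphi^*\,.
\]

\begin{lem}\label{lem:prop}
In this setting:
\begin{enumerate}
\item $\norm{x}_\varphi\leq1+\varphi(x)$ for all $x\in L_\varphi$;
\item $\norm{y}_*\leq1+\bar\varphi^*(y)$ for all $y\in E_\varphi^*$, and $\bar\varphi^*(y)\leq1$ if $\norm{y}_*\leq1$;
\item $E_\varphi$ is closed in $L_\varphi$, and $\varphi$ is continuous on $E_\varphi$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\varphi(x)$ is finite, then $x/(1+\varphi(x))\in B$ by convexity, which is (1). The first claim of (2) follows by taking $x\in B\cap E_\varphi$ in the definition of $\bar\varphi^*$, and the second follows from (1). If $x_n\in E_\varphi$ and $x_n\to x$ in $L_\varphi$, then for every $\alpha>0$ and large $n$ we have $2\varphi(\alpha x)\leq\varphi(2\alpha x_n)+\varphi(2\alpha(x-x_n))<+\infty$, so $x\in E_\varphi$. Lastly, a finite convex function that is bounded on a ball is continuous.
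\end{proof}

By (2), the modular space $L_{\bar\varphi^*}$ used in \cite{MMS} is $E_\varphi^*$ with an equivalent norm. We simply write $E_\varphi^*$.

\section{Variational setting and main results}
\label{sec:setting}

\subsection{Assumptions}
The following assumptions are in force until the end of Section~\ref{sec:proof}.
\begin{description}
\item[H0] $H$ is a real separable Hilbert space, and $\varphi\colon H\to[0,+\infty]$ is convex, even, and lower semicontinuous, with $\varphi(0)=0$ and $\varphi\geq c\norm{\cdot}_H^p$ for some $c>0$ and $p>1$.
\item[H1] $E_\varphi$ is separable, and it is dense in $H$. In particular, $H\embed E_\varphi^*$.
\item[H2] Either ({\bf H2i}) $E_\varphi$ is dense in $L_\varphi$, or ({\bf H2ii}) $H$ is dense in $E_\varphi^*$.
\item[H3] $\bar\varphi^*=\varphi^*$ on $H$.
\end{description}
Assumptions {\bf H0} and {\bf H2} are those of \cite{MMS}. Assumption {\bf H1} follows from its counterpart there, which asks for a separable reflexive space $V_0$ densely embedded in $E_\varphi$. Assumption {\bf H3} is the identity discussed in the Introduction. Under {\bf H2i} we have $E_\varphi=L_\varphi$ by Lemma~\ref{lem:prop}~(3), so {\bf H3} is automatic. Under {\bf H2ii} the space $E_\varphi^*$ is separable.

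We fix a dense sequence $(x_j)_j$ of nonzero elements of $E_\varphi$. By Lemma~\ref{lem:prop}~(3),
\beq\label{count}
  \norm{y}_*=\sup_j\frac{\ip{y}{x_j}}{\norm{x_j}_\varphi}\,,\qquad
  \bar\varphi^*(y)=\sup_j\{\ip{y}{x_j}-\varphi(x_j)\}\qquad\forall\,y\in E_\varphi^*\,.
\eeq

\subsection{The variational setting}
The pairing is defined by density, as in \cite{MMS}.
\begin{lem}\label{lem:duality}
There is a unique continuous bilinear form $[\cdot,\cdot]$ on $E_\varphi^*\times L_\varphi$ that agrees with $(\cdot,\cdot)$ on $H\times L_\varphi$ and with $\ip{\cdot}{\cdot}$ on $E_\varphi^*\times E_\varphi$. It satisfies
\beq\label{young}
  [y,x]\leq\bar\varphi^*(y)+\varphi(x)\qquad\forall\,y\in E_\varphi^*\,,\quad\forall\,x\in L_\varphi\,.
\eeq
\end{lem}
\begin{proof}
Under {\bf H2i} the form is $\ip{\cdot}{\cdot}$. Assume {\bf H2ii}. By {\bf H3} and Lemma~\ref{lem:prop}~(2), we have $(y,x)\leq2$ if $x\in B$, $y\in H$, and $\norm{y}_*\leq1$. So the scalar product extends uniquely by continuity to $E_\varphi^*\times L_\varphi$, and the extension agrees with $\ip{\cdot}{\cdot}$ by density.

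Now let $y_n\in H$ with $y_n\to y$ in $E_\varphi^*$, and let $\theta\in(0,1)$. Then $\theta y_n=\theta y+(1-\theta)z_n$ with $\norm{z_n}_*\to0$. For large $n$, {\bf H3}, convexity, and Lemma~\ref{lem:prop}~(2) give
\[
  \theta(y_n,x)\leq\bar\varphi^*(\theta y_n)+\varphi(x)\leq\theta\bar\varphi^*(y)+1-\theta+\varphi(x)\,.
\]
Letting $n\to\infty$ and then $\theta\to1$ proves \eqref{young}.
\end{proof}

Fix $T>0$. The space $L^1_w(0,T;L_\varphi)$ consists of the almost everywhere $L_\varphi$-valued functions $v$ with $[y,v]\in L^1(0,T)$ for all $y\in E_\varphi^*$. The space $L^1_w(0,T;E_\varphi^*)$ is defined symmetrically, by testing with $L_\varphi$. A function $v\colon[0,T]\to E_\varphi^*$ belongs to $W^{1,1}_w(0,T;E_\varphi^*)$ if there is $\partial_tv\in L^1_w(0,T;E_\varphi^*)$ such that
\beq\label{ftc}
  [v(t)-v(s),x]=\int_s^t[\partial_tv(r),x]\,dr\qquad\forall\,s,t\in[0,T]\,,\quad\forall\,x\in L_\varphi\,.
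\eeq
Testing with the $x_j$ shows that $\partial_tv$ is unique up to a null set.

Spaces without the subscript $w$ are the Bochner ones. We recall that a function $v$ with values in a separable normed space is strongly measurable if $\norm{v-z}$ is measurable for every $z$: approximate $v(t)$ by the nearest of the first $n$ terms of a dense sequence. We also recall that an indefinite Bochner integral is almost everywhere differentiable in norm, with the integrand as its derivative \cite[Ch.~II]{DU}.

\begin{lem}\label{lem:diff}
Let $v\colon[0,T]\to E_\varphi^*$ be such that $\ip{v}{x}$ is absolutely continuous for every $x\in E_\varphi$. Suppose that $\norm{v(t)-v(s)}_*\leq\mu(t)-\mu(s)$ for $s\leq t$, where $\mu\colon[0,T]\to\erre$ is nondecreasing. Then $v\in W^{1,1}_w(0,T;E_\varphi^*)$, and for all $t$ outside one null set
\[
  \frac{d}{dt}[v(t),x]=[\partial_tv(t),x]\qquad\forall\,x\in L_\varphi\,.
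\]
Under {\bf H2ii}, moreover, $v\in W^{1,1}(0,T;E_\varphi^*)$.
\end{lem}
\begin{proof}
At almost every $t$, the function $\mu$ and all the functions $\ip{v}{x_j}$ are differentiable. At such $t$ the difference quotients of $v$ are bounded in $E_\varphi^*$ and converge on each $x_j$. Hence they converge weakly* to some $y(t)$, and $\norm{y}_*\leq\mu'\in L^1(0,T)$. By absolute continuity, $\ip{v(t)-v(s)}{x}=\int_s^t\ip{y}{x}$ for all $x\in E_\varphi$. Under {\bf H2i} this concludes the proof.

Under {\bf H2ii}, $y$ is strongly measurable by \eqref{count} and the separability of $E_\varphi^*$. So $v(t)=v(0)+\int_0^ty$ in the Bochner sense, and $v'=y$ in norm almost everywhere. It remains to apply the continuous functionals $[\cdot,x]$.
\end{proof}

\subsection{Main results}
The next three statements correspond to \cite[Thms.~3.6--3.8]{MMS}.

\begin{thm}[Chain rule]\label{thm:chain}
Let $u\in W^{1,1}_w(0,T;E_\varphi^*)\cap L^1_w(0,T;L_\varphi)$ satisfy $\partial_tu=u_1'+u_2'$, with $u_1'\in L^1_w(0,T;E_\varphi^*)$ and $u_2'\in L^1(0,T;H)$. Suppose that, for some $\alpha>0$ and $\gamma\in L^1(0,T)$, we have $\varphi(\alpha u)\in L^1(0,T)$ and, outside one null set of times,
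\beq\label{gamma}
  [\alpha u_1',x]\leq\gamma+\varphi(x)\qquad\forall\,x\in L_\varphi\,.
\eeq
Then $u\in C^0([0,T];H)$, the function $\norm{u}_H^2$ is absolutely continuous on $[0,T]$, and
\[
  \frac{d}{dt}\frac12\norm{u}_H^2=[\partial_tu,u]\qquad\text{a.e.~in }(0,T)\,.
\]
\end{thm}
The hypothesis $\bar\varphi^*(\alpha u_1')\in L^1(0,T)$ of \cite{MMS} implies \eqref{gamma}, by \eqref{young}.

\begin{thm}[Existence and uniqueness]\label{thm}
For every $u_0\in H$ and $f\in L^1(0,T;H)$ there is a unique pair $(u,\xi)$ such that
\begin{gather}
  \label{reg}
  u\in W^{1,1}_w(0,T;E_\varphi^*)\cap C^0([0,T];H)\cap L^1_w(0,T;L_\varphi)\,,\qquad\xi\in L^1_w(0,T;E_\varphi^*)\,,\\
  \label{int}
  \varphi(u),\ \bar\varphi^*(\xi)\in L^1(0,T)\,,\\
  \label{eq}
  \partial_tu+\xi=f\quad\text{in }E_\varphi^*\,,\quad\text{a.e.~in }(0,T)\,,\qquad u(0)=u_0\,,\\
  \label{sub}
  \varphi(u)+[\xi,x-u]\leq\varphi(x)\quad\forall\,x\in E_\varphi\,,\quad\text{a.e.~in }(0,T)\,.
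\end{gather}
This pair satisfies the energy equality
\beq\label{energy}
  \frac12\norm{u(t)}_H^2+\int_0^t[\xi,u]=\frac12\norm{u_0}_H^2+\int_0^t(f,u)\qquad\forall\,t\in[0,T]\,.
\eeq
Under {\bf H2i} we also have $u\in L^1(0,T;L_\varphi)$. Under {\bf H2ii} we also have $u\in W^{1,1}(0,T;E_\varphi^*)$ and $\xi\in L^1(0,T;E_\varphi^*)$.
\end{thm}
By \eqref{count} and \eqref{young}, condition \eqref{sub} is equivalent to
\beq\label{sub2}
  [\xi,u]=\varphi(u)+\bar\varphi^*(\xi)\qquad\text{a.e.~in }(0,T)\,,
\eeq
whether or not its exceptional set is allowed to depend on $x$.

\begin{thm}[Continuous dependence]\label{thm2}
For $i=1,2$, let $(u_i,\xi_i)$ satisfy \eqref{reg}--\eqref{sub} with data $(u_0^i,f_i)\in H\times L^1(0,T;H)$. Set $a:=\norm{u_0^1-u_0^2}_H$ and $b:=\norm{f_1-f_2}_{L^1(0,T;H)}$. Then $d:=[\xi_1-\xi_2,u_1-u_2]$ is nonnegative almost everywhere, and
\beq\label{dep}
  \norm{u_1(t)-u_2(t)}_H^2+2\int_0^td\leq(a+b)^2\qquad\forall\,t\in[0,T]\,.
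\eeq
Consequently,
\beq\label{dep2}
  \norm{u_1-u_2}_{C^0([0,T];H)}^2+\norm{d}_{L^1(0,T)}\leq3(a^2+b^2)\,.
\eeq
\end{thm}

\section{Proof of the chain rule}
\label{sec:chain}
Taking $x=0$ in \eqref{gamma} shows that we may assume $\gamma\geq0$. Set
\[
  \rho:=\big(1+\norm{u}_H^2\big)^{1/2}\,,\qquad
  g:=\alpha^{-2}\big(\gamma+\varphi(\alpha u)\big)+\norm{u_2'}_H\in L^1(0,T)\,.
\]
The function $\rho$ is measurable, since $u$ is weakly measurable in the separable space $H$, and it is integrable by {\bf H0}. Let $G\subset(0,T)$ be a set of full measure on which $u$ is $L_\varphi$-valued and $g$ is finite.

\subsection{A two-point inequality}
Let $s\in G$. By \eqref{gamma} with $x=\pm\alpha u(s)$, we have $|[\partial_tu(r),u(s)]|\leq\rho(s)(g(r)+g(s))$ for almost every $r$. Hence \eqref{ftc} with $x=u(s)$ gives
\beq\label{two}
  [u(s)-u(t),u(s)]\leq\rho(s)\left(\left|\int_s^tg\right|+|t-s|\,g(s)\right)\qquad\forall\,s\in G\,,\quad\forall\,t\in[0,T]\,.
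\eeq
If also $t\in G$, then $1+(u(t),u(s))\leq\rho(t)\rho(s)$ by the Cauchy--Schwarz inequality in $\erre\times H$. So the left-hand side of \eqref{two} is at least $\rho(s)(\rho(s)-\rho(t))$. Dividing by $\rho(s)$ and exchanging the roles of the two times, we find for $h>0$ and $s,s+h\in G$ that
\[
  \frac{|\rho(s+h)-\rho(s)|}{h}\leq\frac1h\int_s^{s+h}g+g(s)+g(s+h)\,.
\]
Integrating the difference quotient against $\zeta\in C_c^\infty(0,T)$ and letting $h\to0$ yields
\[
  \left|\int_0^T\rho\,\zeta'\right|\leq3\int_0^Tg\,|\zeta|\,.
\]
Thus the distributional derivative of $\rho$ is a function with modulus at most $3g$. After removing a null set from $G$, the function $\rho$ agrees on $G$ with an absolutely continuous function $\tilde\rho$ on $[0,T]$.

\subsection{Continuity}
Fix any $t\in[0,T]$. Since $g$ is integrable and $s\mapsto|t-s|^{-1}$ is not, there are $s_n\in G$ with $s_n\to t$ and $|t-s_n|\,g(s_n)\to0$. The sequence $(u(s_n))_n$ is bounded in $H$, and it converges weakly* to $u(t)$ in $E_\varphi^*$ by \eqref{ftc}. As $E_\varphi$ is dense in $H$, it follows that $u(t)\in H$ and $u(s_n)\wto u(t)$ in $H$. Then, by \eqref{two},
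\[
  \limsup_{n\to\infty}\norm{u(s_n)-u(t)}_H^2=\limsup_{n\to\infty}\,(u(s_n)-u(t),u(s_n))\leq0\,.
\]
Hence $\rho(t)=\tilde\rho(t)$ for every $t$, and $\norm{u}_H^2=\tilde\rho^2-1$ is absolutely continuous. In particular $u$ is bounded in $H$, hence weakly continuous in $H$ by \eqref{ftc}. Since its norm is continuous, $u\in C^0([0,T];H)$.

\subsection{The derivative}
By \eqref{gamma}, Lemma~\ref{lem:diff} applies to $u$ with $\mu(t)=\int_0^t\big(\alpha^{-1}(\gamma+1)+\norm{u_2'}_*\big)$. So, for almost every $s\in G$, the function
\[
  t\mapsto\frac12\norm{u(t)}_H^2-[u(t),u(s)]=\frac12\norm{u(t)-u(s)}_H^2-\frac12\norm{u(s)}_H^2
\]
is differentiable at $t=s$, with derivative $\big(\frac12\norm{u}_H^2\big)'(s)-[\partial_tu(s),u(s)]$. It has a minimum at $t=s$, so this derivative vanishes. This proves Theorem~\ref{thm:chain}.\qed

\section{Proof of well-posedness}
\label{sec:proof}
We use the following form of Gronwall's lemma. Let $w\in C^0([0,T];H)$, $k\in L^1(0,T;H)$, and $0\leq d\in L^1(0,T)$ satisfy $\norm{w(t)}_H^2+2\int_0^td=\norm{w(0)}_H^2+2\int_0^t(k,w)$ for all $t$. Then
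\beq\label{gron}
  \norm{w(t)}_H^2+2\int_0^td\leq\left(\norm{w(0)}_H+\int_0^t\norm{k}_H\right)^2\qquad\forall\,t\in[0,T]\,.
\eeq
Indeed, for $\eps>0$ let $R(t):=\big(\eps+\norm{w(0)}_H^2+2\int_0^t\norm{k}_H\norm{w}_H\big)^{1/2}$. The left-hand side is at most $R(t)^2$, so $R'=\norm{k}_H\norm{w}_H/R\leq\norm{k}_H$. Now integrate and let $\eps\to0$.

\subsection{The approximation}
\label{ssec:approx}
For $\lambda>0$ let $\varphi_\lambda(x):=\inf_{z\in H}\{\varphi(z)+\frac1{2\lambda}\norm{x-z}_H^2\}$. We recall from \cite[Props.~2.6 and~2.11]{brezis} that $\varphi_\lambda$ is convex and of class $C^1$, that its gradient $A_\lambda$ is Lipschitz continuous with $A_\lambda x\in\partial\varphi(x-\lambda A_\lambda x)$, and that $0\leq\varphi_\lambda\nearrow\varphi$ pointwise as $\lambda\searrow0$. Let $u_\lambda\in W^{1,1}(0,T;H)$ solve the ordinary differential equation
\[
  \partial_tu_\lambda+\xi_\lambda=f\,,\qquad\xi_\lambda:=A_\lambda u_\lambda\,,\qquad u_\lambda(0)=u_0\,.
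\]

We claim that $u_\lambda$ converges in $C^0([0,T];H)$ as $\lambda\searrow0$. By \eqref{gron} and the monotonicity of $A_\lambda$, the maps $(u_0,f)\mapsto u_\lambda$ are $1$-Lipschitz from $H\times L^1(0,T;H)$, with the sum norm, to $C^0([0,T];H)$. It therefore suffices to consider data in the dense set $E_\varphi\times L^2(0,T;H)$. For such data,
\[
  \frac{d}{dt}\varphi_\lambda(u_\lambda)=(\xi_\lambda,f-\xi_\lambda)\leq\frac12\norm{f}_H^2-\frac12\norm{\xi_\lambda}_H^2\,,
\]
so that $\int_0^T\norm{\xi_\lambda}_H^2\leq K:=2\varphi(u_0)+\int_0^T\norm{f}_H^2$. By the monotonicity of $\partial\varphi$,
\[
  \frac{d}{dt}\frac12\norm{u_\lambda-u_\nu}_H^2\leq-(\xi_\lambda-\xi_\nu,\lambda\xi_\lambda-\nu\xi_\nu)\leq(\lambda+\nu)(\xi_\lambda,\xi_\nu)\,.
\]
Hence $\norm{u_\lambda-u_\nu}_H^2\leq2K(\lambda+\nu)$ on $[0,T]$, and the claim follows.

For general data, let $u\in C^0([0,T];H)$ be the limit. If $x\in H$ and $\lambda\leq\nu$, convexity gives $(\xi_\lambda,x-u_\lambda)\leq\varphi_\lambda(x)-\varphi_\lambda(u_\lambda)\leq\varphi(x)-\varphi_\nu(u_\lambda)$. Therefore
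\[
  \frac{d}{dt}\frac12\norm{u_\lambda-x}_H^2+\varphi_\nu(u_\lambda)\leq\varphi(x)+(f,u_\lambda-x)\,.
\]
We integrate, let $\lambda\searrow0$ by uniform convergence, and let $\nu\searrow0$ by monotone convergence. For all $x\in H$ and $0\leq s<t\leq T$ we obtain
\beq\label{evi}
  \frac12\norm{u(t)-x}_H^2-\frac12\norm{u(s)-x}_H^2+\int_s^t\varphi(u)\leq(t-s)\varphi(x)+\int_s^t(f,u-x)\,.
\eeq

The choice $x=0$ gives $\varphi(u)\in L^1(0,T)$. So $u$ is almost everywhere $L_\varphi$-valued, with $\norm{u}_\varphi\leq1+\varphi(u)$. Under {\bf H2i}, the space $L_\varphi$ is separable and its closed balls are closed in $H$; hence $u$ is strongly measurable in $L_\varphi$, and $u\in L^1(0,T;L_\varphi)$. Under {\bf H2ii}, each function $[y,u]$ is an almost everywhere limit of continuous functions $(y_n,u)$ with $y_n\in H$. In both cases $u\in L^1_w(0,T;L_\varphi)$.

\subsection{From the inequality to the equation}
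Set
\[
  U(t):=u_0-u(t)+\int_0^tf\,,\qquad
  m(t):=-\frac12\norm{u(t)}_H^2+\int_0^t\big((f,u)-\varphi(u)\big)\,.
\]
When the squares are expanded, \eqref{evi} becomes
\beq\label{key}
  (U(t)-U(s),x)\leq(t-s)\varphi(x)+m(t)-m(s)\qquad\forall\,x\in H\,,\quad0\leq s<t\leq T\,.
\eeq
We make three choices of $x$.
\begin{itemize}
\item The choice $x=0$ shows that $m$ is nondecreasing. So $m'$ exists almost everywhere and is integrable.
\item The choice $x\in B\cap E_\varphi$ gives $\norm{U(t)-U(s)}_*\leq t-s+m(t)-m(s)$.
\item The choice $\pm nx$, with $x\in E_\varphi$ and $n\geq1$, gives
\[
  \sum_i|(U(t_i)-U(s_i),x)|\leq\frac{\varphi(nx)}{n}\sum_i(t_i-s_i)+\frac{m(T)-m(0)}{n}
\]
for disjoint intervals $(s_i,t_i)$. Taking first $n$ large and then the total length small, we see that $(U,x)$ is absolutely continuous.
\end{itemize}
Thus Lemma~\ref{lem:diff} applies to $U$, with $\mu(t)=t+m(t)$. Setting $\xi:=\partial_tU$, we obtain \eqref{reg}, \eqref{eq}, and the additional regularity under {\bf H2ii}.

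Dividing \eqref{key} by $t-s$ and letting $t\searrow s$, we find that, outside one null set of times,
\beq\label{key2}
  [\xi,x]\leq\varphi(x)+m'\qquad\forall\,x\in L_\varphi\,.
\eeq
Hence $0\leq\bar\varphi^*(\xi)\leq m'$. As $\bar\varphi^*(\xi)$ is measurable by \eqref{count}, this proves \eqref{int}. Since $\varphi$ is even, \eqref{key2} also allows us to apply Theorem~\ref{thm:chain} with $u_1'=-\xi$, $u_2'=f$, $\alpha=1$, and $\gamma=m'$. The result is the energy equality \eqref{energy}. By the definition of $m$, it says that
\[
  m'=[\xi,u]-\varphi(u)\qquad\text{a.e.~in }(0,T)\,.
\]
Inserting this in \eqref{key2} gives \eqref{sub}. This proves Theorem~\ref{thm} except for uniqueness.

\subsection{Continuous dependence}
In the setting of Theorem~\ref{thm2}, let $w:=u_1-u_2$. By convexity and evenness, $\varphi(w/2)$ is integrable. By \eqref{young},
\[
  \left[\tfrac12(\xi_2-\xi_1),x\right]\leq\tfrac12\bar\varphi^*(\xi_1)+\tfrac12\bar\varphi^*(\xi_2)+\varphi(x)\qquad\forall\,x\in L_\varphi\,.
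\]
So Theorem~\ref{thm:chain} applies to $w$ with $\alpha=1/2$. It shows that $d\in L^1(0,T)$ and
\[
  \norm{w(t)}_H^2+2\int_0^td=a^2+2\int_0^t(f_1-f_2,w)\qquad\forall\,t\in[0,T]\,.
\]
By \eqref{sub2} and \eqref{young}, almost everywhere,
\[
  d=\big(\bar\varphi^*(\xi_1)+\varphi(u_2)-[\xi_1,u_2]\big)+\big(\bar\varphi^*(\xi_2)+\varphi(u_1)-[\xi_2,u_1]\big)\geq0\,.
\]
Now \eqref{gron} gives \eqref{dep}, and \eqref{dep2} follows from $\frac32(a+b)^2\leq3(a^2+b^2)$. For equal data we get $u_1=u_2$, and then $\xi_1=\xi_2$ by \eqref{eq}. The proofs of Theorems~\ref{thm} and~\ref{thm2} are complete.\qed

\begin{remark}
The proofs of existence and of \eqref{energy} do not use \eqref{young}. They remain valid without {\bf H3} whenever a continuous bilinear form with the two extension properties of Lemma~\ref{lem:duality} exists.
\end{remark}

\section{Applications and counterexamples}
\label{sec:examples}

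\subsection{Musielak--Orlicz spaces}
The applications worked out in \cite[\S~6]{MMS} satisfy {\bf H2i}, and hence {\bf H3}, with the exception of potentials of the form
\[
  \varphi(v)=\int_\Omega M(x,v(x))\,dx\,,\qquad v\in H=L^2(\Omega)\,.
\]
Here $M(x,\cdot)$ is convex, even, and zero at the origin, and each $M(\cdot,z)$ is locally integrable. These potentials satisfy {\bf H3} as well. Let $(K_n)_n$ be compact sets exhausting $\Omega$, and for $v\in H$ set $v_n:=v\,\mathbf 1_{K_n\cap\{|v|\leq n\}}$. Then $v_n\in E_\varphi$, $v_n\to v$ in $H$, and $\varphi(v_n)\leq\varphi(v)$. Hence $(y,v)-\varphi(v)\leq\bar\varphi^*(y)$ for all $y\in H$, that is, $\varphi^*\leq\bar\varphi^*$ on $H$. The reverse inequality always holds.

\subsection{Necessity of assumption H3}
\begin{prop}\label{prop:nec}
Assume {\bf H0--H2}, and suppose that {\bf H3} fails. Then, for some $u_0\in H$ and some constant $f$, problem \eqref{reg}--\eqref{sub} has infinitely many solutions. They take values in $L_\varphi\times H$, so that every bracket in \eqref{sub} is a scalar product.
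\end{prop}
\begin{proof}
There are $y,z\in H$ with $\varphi(z)+\bar\varphi^*(y)<(y,z)$, and necessarily $z\in L_\varphi\setminus\{0\}$. Take $u_0:=z$ and $f:=y$. For $0\leq\eps\leq1/T$, the pair
\[
  u_\eps(t):=(1-\eps t)z\,,\qquad\xi_\eps:=y+\eps z
\]
solves \eqref{eq}, and $\varphi(u_\eps)\leq\varphi(z)$. By {\bf H0} we have $\bar\varphi^*\leq\varphi^*<+\infty$ on $H$. So the convex function $\eps\mapsto\bar\varphi^*(y+\eps z)$ is finite, hence continuous, on $\erre$. For all small $\eps$ we therefore have $\varphi(u_\eps)+\bar\varphi^*(\xi_\eps)<(\xi_\eps,u_\eps)$ on $[0,T]$, which implies \eqref{sub}. Conditions \eqref{reg}--\eqref{int} are clear.
\end{proof}

This situation does occur under the assumptions listed in \cite{MMS}. Let $H=L^2(0,1)$ and
\[
  \varphi(v):=\begin{cases}\frac12\norm{v}_{H^1}^2&\text{if }v\in H^1(0,1)\text{ and }|v(0)|\leq1\,,\\+\infty&\text{otherwise}\,.\end{cases}
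\]
Then $L_\varphi=H^1(0,1)$, while $E_\varphi=\{v\in H^1(0,1):v(0)=0\}$ is a separable Hilbert space, dense in $H$. One may take $V_0=E_\varphi$, and {\bf H2ii} holds by reflexivity. On the domain of $\varphi$ we have $(1,v)-\varphi(v)=\frac12-\frac12\norm{v-1}_{H^1}^2$. The constant $1$ has positive $H^1$-distance from $E_\varphi$, so $\bar\varphi^*(1)<\frac12=\varphi^*(1)$.

\subsection{The constant in the continuous dependence estimate}
Let $H=\erre$ and $\varphi(x)=\kappa x^2/2$ with $\kappa>0$. Compare the zero solution with the solution of
\[
  u'+\kappa u=n\mathbf 1_{(0,1/n)}\,,\qquad u(0)=1\,.
\]
For $n\geq1/T$ we have $a=b=1$ and $0\leq u\leq2$, and $u(t)\to2e^{-\kappa t}$ for $t>0$ as $n\to\infty$. So the left-hand side of \eqref{dep2} tends to $6-2e^{-2\kappa T}$, while $a^2+b^2=2$. Letting $\kappa\to\infty$ shows that the constant $3$ in \eqref{dep2} cannot be lowered.

\end{document}
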